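# The fusion rules theorem for arbitrary automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fusion rules theorem of Frenkel–Zhu, Li and Liu computes intertwining operators from a bimodule over Zhu's algebra. It has been extended to modules twisted by commuting automorphisms of finite order. We prove it for arbitrary automorphisms: they need not commute, have finite order, or act semisimply. The bimodule is an explicit quotient defined by the solutions of a Riemann–Hilbert problem. For a $C_2$-cofinite vertex operator algebra, we deduce a finite-dimensional formula for all twisted fusion rules, with no Verma hypothesis. We also deduce that tensor products of twisted modules exist for every group of automorphisms.

## 1. Introduction

Throughout, $V=\bigoplus_{d\ge0}V_d$ is a vertex operator algebra, $g_1,g_2\in\operatorname{Aut}V$, and $g_3=g_1g_2$. We write $\mathcal I\binom{W_3}{W_1\,W_2}$ for the space of possibly logarithmic intertwining operators, where $W_i$ is $g_i$-twisted.

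### 1.1. Previous results

In the untwisted case, Frenkel and Zhu [FZ] proposed the formula
$$\mathcal I\tbinom{W_3}{W_1\,W_2}\cong\big(W_3(0)^*\otimes_{A(V)}A(W_1)\otimes_{A(V)}W_2(0)\big)^*.$$
Li [Li1] showed that it fails in general and holds when $W_2$ and $W_3'$ are generalized Verma modules. Liu [Liu] proved a version for irreducible bottom levels by means of correlation functions. He replaces $A(W_1)$ by its quotient $B_h(W_1)$ by the elements $\omega*w-w*\omega+(h_2-h_3)w$. These elements vanish in the tensor product, so the two formulas agree (see also [GLZ]).

The strongest extensions known to us are the following.

- Huang–Yang [HY1] and Huang [H2] treat untwisted logarithmic modules, using higher levels.
- Gao–Liu–Zhu [GLZ] treat $g_1=1$ with $g_2$ of finite order, and then totally ramified orbicurves. See also Yamauchi [Y].
- Yiyi Zhu [Zh] and Xu [X1] treat commuting $g_1,g_2$ of finite order.

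Intertwining operators for arbitrary $g_1,g_2$ were defined analytically by Huang [H1] and Du–Huang [DH]. When $\langle g_1,g_2\rangle$ is finite, one can use Galois covers [FS]. Du [Du] derives a Jacobi-type identity in this way, and notes that it is strictly weaker than the analytic definition for nonabelian groups.

For $C_2$-cofinite $V$ of CFT type, tensor products of twisted modules are known for abelian groups (Huang [H3]). They are also known for finite groups (Xu [X2] for strongly rational $V$, Riesen [R] for simple $V$).

### 1.2. The bimodule

Order $\mathbb C$ lexicographically, first by real part and then by imaginary part. Write an automorphism as $g=e^{2\pi\mathrm iB}$, where the eigenvalues of $B$ have real part in $[0,1)$. If $v\in V_d$ is a generalized $\alpha$-eigenvector of $B$ and $k\in\mathbb Z$, put
$$\deg(z^{k+B}v)=d-\alpha-k-1 .$$
This is the amount by which $\operatorname{Res}_zY(z^{k+B}v,z)$ changes weights in a $g$-twisted module.

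Let $X=\mathbb P^1\setminus\{0,1,\infty\}$ and $R=\mathbb C[z^{\pm1},(z-1)^{-1}]$. Let $H$ be the lower half-plane, on which we use principal logarithms. We attach $g_i=e^{2\pi\mathrm iB_i}$ to the following data.

| $i$ | point $p_i$ | variable $x_i$ | domain $D_i$ |
|---|---|---|---|
| 1 | $1$ | $z-1$ | $0<\lvert z-1\rvert<1$ |
| 2 | $0$ | $z$ | $0<\lvert z\rvert<1$ |
| 3 | $\infty$ | $z$ | $1<\lvert z\rvert<\infty$ |

Let $E[d]$ be the space of holomorphic functions $f:H\to V_d$ with two properties:

- $f$ continues analytically along every path in $X$;
- for each $i$, the function $x_i^{-B_i}f$ is single-valued on $D_i$ and meromorphic at $p_i$.

Put $E=\bigoplus_dE[d]$. At $p_i$, each $f\in E$ has an expansion $\iota_if$ in terms $x_i^{k+B_i}v$.

For complex $m,n\ge0$, let $E_{m,n}$ consist of the $f\in E$ such that all terms of $\iota_2f$ have degree $<-n$ and all terms of $\iota_3f$ have degree $>m$. For a weak $g_1$-twisted module $W_1$, define
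$$A_{m,n}(W_1)=W_1\Big/\operatorname{span}\Big\{\operatorname{Res}_{z=1}Y(f(z),z-1)w\,dz:\ f\in E_{m,n},\ w\in W_1\Big\}.$$
For sets $S,T\subset\mathbb C_{\ge0}$, put $A^{T,S}(W_1)=\bigoplus_{m\in T,\,n\in S}A_{m,n}(W_1)$.

If $g_1=g_2=1$, then $E_{0,0}$ is spanned by $z^d(z-1)^{-2-j}v$ with $v\in V_d$ and $j\ge0$. So $A_{0,0}(W_1)$ is the Frenkel–Zhu bimodule.

### 1.3. Results

Section 2 defines an algebra $A_g^S$ acting on the levels in $S$, and an induction functor $M_S$. For $S=\{0\}$ these are the twisted Zhu algebra and the generalized Verma functor. For $S=\mathbb C_{\ge0}$, every lower-bounded module has the form $M_S(U)$.

We regard the module at $\infty$ as a right module $N$ and write $W_3=N'$ for its graded dual. Every grading-restricted $W_3$ has this form.

**Theorem A (fusion rules).** *Let $g_1,g_2$ and $S,T$ be arbitrary. For every weak $g_1$-twisted module $W_1$, the space $A^{T,S}(W_1)$ is an $A^T_{g_3}$–$A^S_{g_2}$-bimodule.*

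*Let $U_2$ be a left $A^S_{g_2}$-module and $U_3$ a right $A^T_{g_3}$-module. If $W_1$, $M_S(U_2)$ and $M_T(U_3)$ are lower-bounded, then*
$$\mathcal I\binom{M_T(U_3)'}{W_1\ \ M_S(U_2)}\cong\Big(U_3\otimes_{A^T_{g_3}}A^{T,S}(W_1)\otimes_{A^S_{g_2}}U_2\Big)^*.$$
*The isomorphism sends $\mathcal Y$ to $u_3\otimes[w]\otimes u_2\mapsto\langle u_3,\mathcal Y(w,1)u_2\rangle$, where $[w]\in A_{m,n}(W_1)$ and $u_3,u_2$ have levels $m,n$.*

**Theorem B (Jacobi identity).** *Let $W_1,W_2,N$ be lower-bounded. Evaluation at $1$ identifies $\mathcal I\binom{N'}{W_1\,W_2}$ with the space of linear maps $I:W_1\otimes W_2\to N^*$ such that, for all $f\in E$,*
$$\begin{aligned}\operatorname{Res}_{z=1}I\big(Y(f(z),z-1)w_1\otimes w_2\big)dz&+\operatorname{Res}_{z=0}I\big(w_1\otimes Y(f(z),z)w_2\big)dz\\&+\operatorname{Res}_{z=\infty}Y(f(z),z)I(w_1\otimes w_2)\,dz=0 .\end{aligned}$$

**Theorem C (finiteness and tensor products).** *Suppose $V$ is $C_2$-cofinite and $V_0=\mathbb C\mathbf 1$. For each $g\in\operatorname{Aut}V$ there are $h_g\in\mathbb C$ and a finite set $S_g$, with $A_g^{S_g}$ finite-dimensional, such that the following holds. For a $g$-twisted module $W$ put $\Omega W=\bigoplus_{n\in S_g}W_{[h_g+n]}$. Let $S=S_{g_2}$ and $T=S_{g_3}$. For all grading-restricted $g_i$-twisted modules $W_i$:*

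1. *The bimodule $A^{T,S}(W_1)$ is finite-dimensional, and*
$$\mathcal I\tbinom{W_3}{W_1\,W_2}\cong\operatorname{Hom}_{A^T_{g_3}}\big(A^{T,S}(W_1)\otimes_{A^S_{g_2}}\Omega W_2,\ \Omega W_3\big).$$
*In particular, all twisted fusion rules are finite.*
2. *The functor $W_3\mapsto\mathcal I\binom{W_3}{W_1\,W_2}$ is represented by a grading-restricted $g_3$-twisted module $W_1\boxtimes W_2$.*

**What is new.** Liu's theorem is the case $g_1=g_2=1$, $S=T=\{0\}$ of Theorem A, with $U_2,U_3$ irreducible. His intermediate modules arise by dividing out the vectors on which all correlation functions vanish, and this does not change $\mathcal I$.

To our knowledge, Theorem A is new whenever $g_1,g_2$ do not commute or one of them has infinite order. Theorem B and the existence of tensor products are new for infinite nonabelian groups. This includes a simple Lie group acting on an integrable affine vertex operator algebra. We do not address associativity of $\boxtimes$.

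**Method.** In this generality $V$ has no simultaneous eigenspace decomposition, and no finite cover trivializes the monodromy. We use Deligne's extension of a flat bundle [De] instead. The main step, Proposition 3.3, shows that the module axioms at one puncture force the module axioms at the others. It adapts an idea from the untwisted theory of regular representations and propagation [Li2, NT, GZ].

## 2. Twisted modules and Zhu algebras

### 2.1. Loop algebras

Fix $g=e^{2\pi\mathrm iB}$. The semisimple part of $g$ is an automorphism, and the nilpotent part of $B$ is a derivation [HY2].

We treat two cases together: $t=z$ (*left*) and $t=z^{-1}$ (*right*). Let $K=\mathbb C((t))$, and let $\operatorname{Res}$ be the residue at $t=0$. Put
$$\mathcal L=\bigoplus_d\mathcal L[d],\qquad \mathcal L[d]=K\cdot z^BV_d .$$
We call $d$ the *weight* and give each $\mathcal L[d]$ the $t$-adic topology.

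A *mode of degree $r$* is a finite sum of terms $z^{k+B}v$ of degree $r$. The modes are the same in both cases. Let $\mathcal L^{<r}$ and $\mathcal L^{>r}$ consist of the series whose terms all have degree $<r$ and $>r$, respectively. In each weight, the first space is open in the left case and the second is open in the right case.

For generalized eigenvectors $u,v$ we have $(z^Bu)_k(z^Bv)=z^{\epsilon+B}(u_kv)$ with $\epsilon\in\{0,1\}$. So $\mathcal L$ is closed under the pointwise products $f_kh$, as well as under $\partial=d/dz$. With $\partial^{(j)}=\partial^j/j!$, define
$$f_{(k)}h=\sum_{j\ge0}(\partial^{(j)}f)_{k+j}\,h. \tag{2.1}$$
These are the products of the tensor product of $V$ with a commutative differential algebra. Hence $\mathcal L$ is a vertex algebra with translation operator $\nabla=\partial+L(-1)$, and $\mathcal L/\nabla\mathcal L$ is a Lie algebra under $f_{(0)}h$.

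If $f,h$ have weights $d,e$, then $f_kh$ has weight $d+e-k-1$, and the other terms of (2.1) have lower weight. For modes,
$$\deg f_{(k)}h=\deg f+\deg h-k. \tag{2.2}$$

### 2.2. Modules

A representation $\rho$ of $\mathcal L/\nabla\mathcal L$ on $W$ is *smooth* if each vector is killed by an open subspace of each $\mathcal L[d]$. It then defines fields $Y_f(z)\in\operatorname{Hom}(W,W((t)))$, $K$-linear in $f$, by
$$\operatorname{Res}c(z)Y_f(z)\,dz=\rho(cf)\qquad(c\in K).$$

The identity $(cf)_{(0)}(c'h)=\sum_{k\ge0}c'(\partial^{(k)}c)\,f_{(k)}h$ gives the usual commutator formula, with the opposite sign in the right case. So if $L\ge0$ and $f_{(k)}h=0$ for all $k\ge L$, then
$$G(z,w):=(z-w)^LY_f(z)Y_h(w)=(z-w)^LY_h(w)Y_f(z).$$
On each vector, $G$ has bounded pole order in both variables. We may therefore define
$$\Delta_k(f,h)=Y_{f_{(k)}h}(w)-\partial_z^{(L-1-k)}G(z,w)\big|_{z=w}. \tag{2.3}$$
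This is independent of the choice of such an $L>k$. By Leibniz's rule,
$$\Delta_k(cf,c'h)=\sum_{j\ge0}c'(\partial^{(j)}c)\,\Delta_{k+j}(f,h)\qquad(c,c'\in K). \tag{2.4}$$

A left or right *module* is a smooth representation in which $Y_{\mathbf 1}=\mathrm{id}$ and all $\Delta_k$ vanish. Left modules are the weak $g$-twisted modules, in Bakalov's formulation [B], via $Y_f(z)=Y(f(z),z)$. Right modules correspond to weak $g^{-1}$-twisted modules through the contragredient formula of [FHL].

For a mode $f$, we write $fw=\rho(f)w$ in a left module and $\nu f=-\rho(f)\nu$ in a right module. In both cases this is the coefficient of $z^{-1}$ in $Y_f$.

A left module is *graded* if $W=\bigoplus_{n\in\mathbb C_{\ge0}}W(n)$ with $fW(n)\subset W(n+\deg f)$. For a right module we require $N(n)f\subset N(n-\deg f)$. We call $n$ the *level*. Since $G$ does not depend on the order of its factors, graded duality exchanges graded left and right modules.

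The operator $L(0)$ is the mode $z\omega$, and (2.1) gives
$$[L(0),f]=(L_V(0)-z\partial-1)f. \tag{2.5}$$
On modes of degree $r$, the right side is $r$ plus a locally nilpotent operator, applied to $f$.

We call $W$ *lower-bounded* if $W=\bigoplus_\lambda W_{[\lambda]}$, where $\operatorname{Re}\lambda$ is bounded below and $L(0)-\lambda$ is nilpotent on $W_{[\lambda]}$. It is *grading-restricted* if also $\dim W_{[\lambda]}<\infty$. By (2.5), a lower-bounded module is graded by a shift of its weights. Its graded dual is $W'=\bigoplus W_{[\lambda]}^*$.

The next lemma is well known in the untwisted case.

**Lemma 2.1.** *In a module, the result of applying modes $f_1,\dots,f_s$ to a vector $\xi$ is also the result of applying a single mode of degree $\sum\deg f_a$ to $\xi$.*

*Proof.* By induction it suffices to treat two modes $f,h$. The part $G_0$ of $G(z,w)\xi$ of total degree $L-2$ is a Laurent polynomial. The coefficient of $z^{-1}w^{-1}$ in $Y_f(z)Y_h(w)\xi$ is a linear combination of the coefficients of $G_0$. These lie in the span of the Taylor coefficients $\partial_z^{(j)}G_0(1,1)$, $j\ge0$.

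Put $k=L-1-j$. Since $\Delta_k(f,h)=0$, the $j$-th Taylor coefficient is the result of applying the mode $z^{-k}f_{(k)}h$ to $\xi$. By (2.2), this mode has degree $\deg f+\deg h$. ∎

### 2.3. The algebras

We follow Huang's approach [H2]. Let $\mathcal U$ be the tensor algebra on the span of the modes, graded by degree. For $m,n\ge0$, let $A_g(m,n)$ be the quotient of $\mathcal U_{m-n}$ by the elements that kill $W(n)$ for every graded left module $W$. By duality, these are also the elements that kill $N(m)$ for every graded right module $N$.

Then $A_g^S=\bigoplus_{m,n\in S}A_g(m,n)$ is an algebra under matrix multiplication, with idempotents $e_n\in A_g(n,n)$. We consider only modules that are the direct sum of the images of the $e_n$.

For $g$ of finite order, $A_g(0,0)$ is the twisted Zhu algebra $A_g(V)$. Indeed, the natural map $A_g(V)\to A_g(0,0)$ is onto by Lemma 2.1. It is injective because every $A_g(V)$-module is the bottom level of a graded module [DLM].

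By (2.2), the images of $\mathcal L^{<-n}$ (left case) and $\mathcal L^{>m}$ (right case) are Lie subalgebras of $\mathcal L/\nabla\mathcal L$. Let $\tilde P_n$ and $\tilde Q_m$ be the representations induced from their trivial characters, with generators $e_n$ and $e_m$. They are smooth, because these subspaces are open in each weight and $f\mapsto f_{(0)}h$ is continuous. Let $P_n$ and $Q_m$ be their largest quotients that are modules.

**Lemma 2.2.** *$P_n=\bigoplus_{m\ge0}A_g(m,n)$ and $Q_m=\bigoplus_{n\ge0}A_g(m,n)$.*

*Proof.* By smoothness and (2.4), the relations defining $P_n$ can be written in terms of modes, and they are then homogeneous. So $P_n$ is $\mathbb C$-graded with $e_n$ in level $n$.

By Lemma 2.1, level $m$ consists of the vectors $fe_n$ with $\deg f=m-n$. These vanish if $m<0$, so $P_n$ is a graded module. Every vector of level $n$ in a graded module is the image of $e_n$ under a homomorphism. Hence $P_n(m)=A_g(m,n)$. The proof for $Q_m$ is the same. ∎

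Thus $A_g^S$ acts by module endomorphisms on $P_S=\bigoplus_{n\in S}P_n$ from the right, and on $Q_S=\bigoplus_{m\in S}Q_m$ from the left. For a left or right $A_g^S$-module $U$, put respectively
$$M_S(U)=P_S\otimes_{A_g^S}U\qquad\text{or}\qquad M_S(U)=U\otimes_{A_g^S}Q_S .$$
The functor $M_S$ is left adjoint to the functor $W\mapsto W_S=\bigoplus_{n\in S}W(n)$ on graded modules, and $M_S(U)_S=U$.

## 3. Blocks

Let $\mathcal L_i$ be the loop algebra of $g_i$ in the variable $x_i$, over the field $K_i$ of Laurent series at $p_i$. We are in the left case for $i=1,2$ and the right case for $i=3$. Formula (2.1) makes $E$ a vertex algebra, and each $\iota_i:E\to\mathcal L_i$ is an $R$-linear homomorphism.

**Lemma 3.1.** *The $R$-module $E[d]$ has a basis $f^1,\dots,f^s$ whose values form a basis of $V_d$ at every point of $X$, on every branch. Its expansions form a $K_i$-basis of $\mathcal L_i[d]$ for each $i$. Moreover, $E[d]$ is dense in $\mathcal L_2[d]\oplus\mathcal L_3[d]$.*

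*Proof.* The group $\pi_1(X)$, based in $H$, is free on the positive loops $\gamma_1$ around $1$ and $\gamma_2$ around $0$. The multivalued $V_d$-valued functions $f$ that continue to $g_if$ along $\gamma_i$ are the sections of a flat holomorphic bundle on $X$. A large positive circle is $\gamma_1$ followed by $\gamma_2$, and it continues $f$ to $g_1g_2f$.

Hence $x_i^{B_i}$ gives a frame of this bundle on $D_i$, for $i=1,2,3$. Use these frames to extend the bundle to $\mathbb P^1$. Then $E[d]$ is its space of meromorphic sections that are holomorphic on $X$.

By the Birkhoff–Grothendieck theorem, the bundle is a sum of line bundles. So it has a frame that is holomorphic on $\mathbb C$ and meromorphic at $\infty$. This frame is the required basis. The last assertion follows because $R$ is dense in $K_2\oplus K_3$. ∎

Let $W_1,W_2,N$ be smooth representations at $p_1,p_2,p_3$, and put $\mathbb W=W_1\otimes W_2\otimes N$. For $f\in E$, write $\rho_i(f)$ and $Y^i_f$ for the operators of $\iota_if$ on the $i$-th factor. The Lie algebra $\mathfrak g=E/\nabla E$ acts on $\mathbb W$ by $\rho_1+\rho_2+\rho_3$. Put
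$$C(W_1,W_2,N)=\mathbb W/\mathfrak g\mathbb W .$$
A *block* is a linear functional on this space.

For any $\phi\in\mathbb W^*$, let $E^\phi$ be the $R$-module of those $f\in E$ with the following property:

> for every $\xi\in\mathbb W$, the three series $\phi(Y^i_f\xi)\in K_i$ are the expansions of one element of $R$.

The strong residue theorem says that $(s_1,s_2,s_3)\in\bigoplus K_i$ comes from $R$ if and only if $\sum_i\operatorname{Res}_{p_i}cs_i\,dz=0$ for all $c\in R$. So $f\in E^\phi$ if and only if $\phi$ is invariant under $Rf$. In particular,
$$\phi\text{ is a block}\iff E^\phi=E. \tag{3.1}$$

**Lemma 3.2.** *Let $f_1,\dots,f_n\in E^\phi$ and $\xi\in\mathbb W$, and let $L$ be sufficiently large. There is one element of $R^{\otimes n}$ whose expansion at each point $(p_{i_1},\dots,p_{i_n})$ is*
$$\prod_{a<b}(z_a-z_b)^L\ \phi\big(Y^{i_1}_{f_1}(z_1)\cdots Y^{i_n}_{f_n}(z_n)\,\xi\big). \tag{3.2}$$
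*Here $Y^i_f(z)$ is read as a series in the local parameter at $p_i$.*

*Proof.* Let $J=\{1,2,3\}\times\mathbb Z$, and embed $R$ in $\mathbb C^J$ by taking Laurent coefficients at the three points. The coefficients of all the series (3.2) form a function $F$ on $J^n$. By locality, the fields in (3.2) may be permuted.

Move the $a$-th field to the far right, so that it acts on $\xi$. This shows that the pole order in $z_a$ is at most a constant $M$, independent of the exponents of the other variables.

Now move it to the far left. Fix the points and exponents of the other variables. The resulting series in $z_a$ is a finite sum
$$\sum_k z_a^k\,\phi\big(Y^{i_a}_{f_a}(z_a)\xi_k\big),$$
where the $\xi_k\in\mathbb W$ do not depend on $i_a$. Since $f_a\in E^\phi$, these three series come from one element of $R$.

So every one-variable slice of $F$ lies in the finite-dimensional space $R_M\subset R$ of functions with poles of order at most $M$. Choose a finite $J_0\subset J$ such that restriction $R_M\to\mathbb C^{J_0}$ is bijective. Interpolating from $J_0$ in each variable in turn gives $F\in R_M^{\otimes n}$. ∎

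**Proposition 3.3.** *If $W_1$ is a module, then every block factors through the largest quotients of $W_2$ and $N$ that are modules.*

*Proof.* Let $\phi$ be a block. Let $\Delta$ be either $Y_{\mathbf 1}-\mathrm{id}$ or $\Delta_k(f,h)$ with $f,h\in E$. Write $\Delta^i$ for its action on the $i$-th factor.

Differentiation and restriction to the diagonal take $R\otimes R$ to $R$, and they commute with expansion at $(p_i,p_i)$. By (3.1), Lemma 3.2 and (2.3), the three series $\phi(\Delta^i\xi)$ are therefore the expansions of one element of $R$. The series for $i=1$ is zero because $W_1$ is a module. Hence all three are zero.

Let $Z=\{w\in W_2:\phi(W_1\otimes w\otimes N)=0\}$. By invariance of $\phi$, the space $Z$ is stable under $\rho_2(E)$. By density and smoothness, it is a subrepresentation.

We have shown that on $W_2/Z$ we have $Y_{\mathbf 1}=\mathrm{id}$, and $\Delta_k(f,h)=0$ for $f,h\in\iota_2E$. Since $\iota_2E$ spans $\mathcal L_2$ over $K_2$, formula (2.4) shows that $W_2/Z$ is a module. The argument for $N$ is identical. ∎

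## 4. Proof of Theorem B

Let $W_1,W_2,N$ be lower-bounded and $W_3=N'$. We use the following form of the definition in [H1, DH]. An *intertwining operator* is a linear map $\mathcal Y:W_1\otimes W_2\to W_3[\log x]\{x\}$ with two properties.

**(I1)** We have $\mathcal Y(L(-1)w,x)=\frac d{dx}\mathcal Y(w,x)$ and $[L(0),\mathcal Y(w,x)]=x\frac d{dx}\mathcal Y(w,x)+\mathcal Y(L(0)w,x)$.

**(I2)** For $u\in V$ and $\nu\in W_3'$, the three series
$$\langle\nu,\mathcal Y(Y(u,z_1-z_2)w_1,z_2)w_2\rangle,\quad\langle\nu,\mathcal Y(w_1,z_2)Y(u,z_1)w_2\rangle,\quad\langle\nu,Y(u,z_1)\mathcal Y(w_1,z_2)w_2\rangle$$
converge absolutely for $z_1/z_2$ in $D_1,D_2,D_3$, respectively. For $z_1/z_2\in H$, their sums are restrictions of one branch of a multivalued analytic function on $\{z_1z_2(z_1-z_2)\neq0\}$. Here
$$\log z_1=\log z_2+\log(z_1/z_2),\qquad\log(z_1-z_2)=\log z_2+\log(z_1/z_2-1).$$

As in [HLZ], the degree in $\log x$ may depend on the power of $x$. In [DH] it is bounded for fixed $w_1,w_2$. By (4.1) below, the two conventions agree when the Jordan blocks of $L(0)$ on $W_3$ have bounded size. See also Remark 6.2.

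We must show that intertwining operators correspond to blocks.

**Reduction to $z_2=1$.** The second identity in (I1) says that $x^{-L(0)}\mathcal Y(x^{L(0)}w_1,x)x^{L(0)}w_2$ has zero derivative. Thus it is equivalent to
$$\mathcal Y(w_1,x)w_2=x^{L(0)}I\big(x^{-L(0)}w_1\otimes x^{-L(0)}w_2\big) \tag{4.1}$$
for a unique linear map $I:W_1\otimes W_2\to N^*$. Such a $\mathcal Y$ is lower truncated because $W_3$ is lower-bounded. Regard $I$ as a functional $\phi\in\mathbb W^*$.

By (2.5), we have $y^{L(0)}Y(u,z)y^{-L(0)}=Y(y^{L(0)}u,yz)$. Together with (4.1), this expresses the three series at $(z_1,z_2)$ through those at $(z_1/z_2,1)$. One replaces $\nu$ by $\nu z_2^{L(0)}$ and applies $z_2^{-L(0)}$ to $u,w_1,w_2$. So (I2) is equivalent to the following statement.

> (∗) For each $d$ and each $\xi\in W_1\otimes W_2\otimes W_3'$, there is a multivalued holomorphic function $F:X\to V_d^*$ such that, for $u\in V_d$, the series $\phi(Y^i(u,x_i)\xi)$ converges absolutely on $D_i$ and equals $\langle F,u\rangle$ on $H\cap D_i$.

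The series $\phi(Y^i(u,x_i)\xi)$ and the Laurent series $\phi(Y^i(x_i^{B_i}u,x_i)\xi)$ are related by the finite invertible matrix $x_i^{B_i}|_{V_d}$. So one family converges absolutely exactly when the other does.

**From operators to blocks.** Assume (∗), and let $f\in E[d]$. On $D_i$, the function $\langle F,f\rangle$ is given by the Laurent series $\phi(Y^i_f\xi)$. It is therefore invariant under $\gamma_1$ and $\gamma_2$, and meromorphic at each $p_i$. So it lies in $R$, and $\phi$ is a block by (3.1).

**From blocks to operators.** Let $\phi$ be a block. In each weight space of $W_3$, the identity of Theorem B is a finite sum. So $\phi$ remains a block when $N$ is enlarged to $W_3'$.

Take the basis $f^j$ of Lemma 3.1, and let $r_j\in R$ have expansions $\phi(Y^i_{f^j}\xi)$. Define $F$ by $\langle F,f^j\rangle=r_j$. It is multivalued and holomorphic on $X$.

For $u\in V_d$, write $x_i^{B_i}u=\sum_jc_jf^j$. The $c_j$ are single-valued and holomorphic on $D_i$, and meromorphic at $p_i$. By $K_i$-linearity, $\phi(Y^i(x_i^{B_i}u,x_i)\xi)$ is the Laurent series of $\sum_jc_jr_j=\langle F,x_i^{B_i}u\rangle$. It therefore converges absolutely on all of $D_i$. This proves (∗).

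Finally, invariance under $z\omega\in E$ gives
$$L(0)I(w_1\otimes w_2)-I(L(0)w_1\otimes w_2)-I(w_1\otimes L(0)w_2)=I(L(-1)w_1\otimes w_2).$$
Differentiating (4.1) now gives the first identity in (I1). ∎

**Remark 4.1.** Products with several vertex operators need no separate axiom. By Lemma 3.2 and the same change of frame, $\langle\nu,Y(u_1,z_1)\cdots Y(u_n,z_n)\mathcal Y(w_1,z)w_2\rangle$ is the expansion, in $|z_1|>\dots>|z_n|>|z|>0$, of a finite sum of functions
$$z^s(\log z)^k\prod_ac_a(z_a/z)\prod_{a<b}(z_a-z_b)^{-L}.$$
Each $c_a$ is an $R$-linear combination of entries of the inverse of a frame from Lemma 3.1. So these products converge and extend with regular singularities.

## 5. Proof of Theorem A

We take $P_n$ for $g_2$ and $Q_m$ for $g_3$.

**Proposition 5.1.** *For every weak $g_1$-twisted module $W_1$, the map $w\mapsto w\otimes e_n\otimes e_m$ induces an isomorphism $A_{m,n}(W_1)\cong C(W_1,P_n,Q_m)$.*

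*Proof.* By Proposition 3.3, the surjection $C(W_1,\tilde P_n,\tilde Q_m)\to C(W_1,P_n,Q_m)$ is bijective on duals. So it is an isomorphism, and we may compute with $\tilde P_n$ and $\tilde Q_m$.

Put
$$\mathcal M=\mathcal L_2\oplus\mathcal L_3,\qquad\mathcal P=\mathcal L_2^{<-n}\oplus\mathcal L_3^{>m},\qquad\mathfrak l=\mathcal M/\nabla\mathcal M,\qquad\iota=(\iota_2,\iota_3).$$
Let $\mathfrak p\subset\mathfrak l$ be the image of $\mathcal P$, and let $\mathfrak k\subset\mathfrak g$ be the preimage of $\mathfrak p$.

Since $\mathcal P$ is open in each weight, Lemma 3.1 gives $\iota E+\mathcal P=\mathcal M$. Thus $\mathfrak g/\mathfrak k\cong\mathfrak l/\mathfrak p$. By the Poincaré–Birkhoff–Witt theorem, the natural map
$$U(\mathfrak g)\otimes_{U(\mathfrak k)}\mathbb C\longrightarrow U(\mathfrak l)\otimes_{U(\mathfrak p)}\mathbb C=\tilde P_n\otimes\tilde Q_m$$
is an isomorphism. Tensoring with $W_1$ and taking $\mathfrak g$-coinvariants gives
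$$C(W_1,\tilde P_n,\tilde Q_m)=W_1/\rho_1(\mathfrak k)W_1 .$$

It remains to see that $\mathfrak k$ is the image of $E_{m,n}=\iota^{-1}\mathcal P$. Suppose $\iota f\in\mathcal P+\nabla l$ with $l\in\mathcal M$. By density and the continuity of $\nabla$, there is $h\in E$ with $\nabla(l-\iota h)\in\mathcal P$. Then $f-\nabla h\in E_{m,n}$. ∎

Summing over $m$ and $n$ gives
$$A^{T,S}(W_1)\cong C(W_1,P_S,Q_T).$$
The algebras $A^S_{g_2}$ and $A^T_{g_3}$ act by module endomorphisms on different tensor factors. This gives the bimodule structure.

The functor $C$ commutes with direct sums and cokernels in each variable. Hence
$$C\big(W_1,M_S(U_2),M_T(U_3)\big)\cong U_3\otimes_{A^T_{g_3}}A^{T,S}(W_1)\otimes_{A^S_{g_2}}U_2 .$$
Dualizing and applying Theorem B proves Theorem A. ∎

**The actions are explicit.** Let $[w]\in A_{m,n}(W_1)$.

- If $a\in\mathcal L_2$ is a mode of degree $n-n'$, choose $f\in E$ with $\iota_2f+a\in\mathcal L_2^{<-n'}$ and $\iota_3f\in\mathcal L_3^{>m}$. Then $[w]\,a=[\rho_1(f)w]\in A_{m,n'}(W_1)$.
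- If $b\in\mathcal L_3$ is a mode of degree $m'-m$, choose $f\in E$ with $\iota_3f-b\in\mathcal L_3^{>m'}$ and $\iota_2f\in\mathcal L_2^{<-n}$. Then $b\,[w]=[\rho_1(f)w]\in A_{m',n}(W_1)$.

Such $f$ exist by density. The formulas follow by applying $f$ to $w\otimes e_{n'}\otimes e_m$ and to $w\otimes e_n\otimes e_{m'}$.

In the untwisted case at level zero, with $v\in V_d$, one can take $f=z^{d-1}v/(z-1)$ and $f=z^dv/(z-1)$. These give the Frenkel–Zhu products $w*v$ and $v*w$.

## 6. Proof of Theorem C

Assume that $V$ is $C_2$-cofinite and $V_0=\mathbb C\mathbf 1$. The next lemma uses a standard filtration method; compare [NT, MNT].

**Lemma 6.1.** *Let $W$ be a finitely generated left or right module. Let $\mathcal F=\bigoplus_d\mathcal F[d]\subset\mathcal L$ be such that $\mathcal F[d]+\mathcal O$ has finite codimension for every open subspace $\mathcal O\subset\mathcal L[d]$. Then $W/\rho(\mathcal F)W$ is finite-dimensional.*

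*Proof.* Let $W_{\le p}$ be spanned by the vectors $\rho(f_1)\cdots\rho(f_s)\xi$, where $\xi$ is one of the generators and the weights of the $f_a$ sum to at most $p$. Each $f\in\mathcal L[d]$ induces an operator $\sigma(f)$ of degree $d$ on $\operatorname{gr}W$.

If $f,h$ have weights $d,e$, then $f_{(0)}h$ has weights less than $d+e$. So the $\sigma(f)$ generate a commutative algebra $\mathcal C$, and $\operatorname{gr}W$ is a finitely generated $\mathcal C$-module. An open subspace of $\mathcal L[d]$ kills the generators, so $\sigma$ vanishes on it. Thus $Y_f$ induces a series $\bar Y_f\in\mathcal C((t))$.

By (2.3), $Y_{f_{(k)}h}$ raises the filtration by at most $d+e$. For $k=-1$, the induced series of degree $d+e$ is $\bar Y_f\bar Y_h$. The top-weight term of $f_{(k)}h$ is $f_kh$, of weight $d+e-k-1$. Therefore
$$\bar Y_{f_{-1}h}=\bar Y_f\bar Y_h,\qquad\bar Y_{f_{-2}h}=0 .$$

Choose $D$ such that $V_d\subset C_2(V)$ for $d>D$. For such $d$, the elements $f_{-2}h$ span $\mathcal L[d]$, so $\sigma(\mathcal L[d])=0$. The first identity then gives $\bar Y_f^{\,D+1}=0$ whenever $f$ has positive weight. A nilpotent Laurent series over a commutative ring has nilpotent coefficients, as one sees by reducing modulo each prime ideal. So $\sigma(f)$ is nilpotent for such $f$. Elements of weight zero act by scalars.

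By the hypothesis on $\mathcal F$, the algebra $\mathcal C/\sigma(\mathcal F)\mathcal C$ is now generated by finitely many nilpotent elements. So it is finite-dimensional, and so is $\operatorname{gr}W/\sigma(\mathcal F)\operatorname{gr}W$. The latter space surjects onto $\operatorname{gr}(W/\rho(\mathcal F)W)$. ∎

We use the lemma in two ways.

**(a)** *If $W_1$ is finitely generated, then $A_{m,n}(W_1)$ is finite-dimensional.*

Take $\mathcal F=\iota_1E_{m,n}$, and let $f^j$ be the basis of Lemma 3.1. For suitable fixed $a,b$, the space $E_{m,n}$ contains $z^a(z-1)^{-b-k}f^j$ for all $k\ge0$ and all $j$. So the lemma applies.

**(b)** *If $W$ is graded and finitely generated, then $\bigoplus_{\operatorname{Re}n<c}W(n)$ is finite-dimensional for every real $c$.*

Take for $\mathcal F$ the span of the modes that raise the real part of the level by at least $c$. Applied to $P_n$, this shows that every $A_g(m,n)$ is finite-dimensional.

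**The set $S_g$.** Let $\Lambda$ be the finite spectrum of $L(0)$ in $A_g(0,0)$. Let $W$ be a grading-restricted left or right module, and let $0\neq w\in W_{[\lambda]}$. By (b), the submodule generated by $w$ has a least weight $\mu\le\lambda$. Regrade this submodule so that $\mu$ is level $0$. That level is then a nonzero $A_g(0,0)$-module, so $\mu\in\Lambda$.

Put $h_g=\min\Lambda$ and $S_g=\Lambda-h_g$. If $\Lambda$ is empty, there are no nonzero grading-restricted modules, and we take $h_g=0$. Every grading-restricted $W$ is graded by $W(n)=W_{[h_g+n]}$. With this grading $\Omega W=W_{S_g}$, and
$$\Omega W=0\ \Longrightarrow\ W=0. \tag{6.1}$$

Call a finite-dimensional $A_g^{S_g}$-module $U$ *normalized* if $L(0)-h_g-n$ is nilpotent on its level $n$, for each $n\in S_g$. In that case $M_{S_g}(U)$ has finite-dimensional levels by (b). By (2.5), its level $n$ has weight $h_g+n$. So it is grading-restricted.

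For grading-restricted $W$, the counit $M_{S_g}(\Omega W)\to W$ is bijective on the levels in $S_g$. By (6.1), its kernel and cokernel vanish. Hence
$$W\cong M_{S_g}(\Omega W). \tag{6.2}$$
In particular, $W$ is finitely generated.

**Proof of (1).** The bimodule is finite-dimensional by (a) and (6.2). Apply (6.2) to $W_2$ and $W_3'$, and then apply Theorem A. With $Z=A^{T,S}(W_1)\otimes_{A^S_{g_2}}\Omega W_2$, we obtain
$$\mathcal I\tbinom{W_3}{W_1\,W_2}\cong\big((\Omega W_3)^*\otimes_{A^T_{g_3}}Z\big)^*\cong\operatorname{Hom}_{A^T_{g_3}}(Z,\Omega W_3).$$

**Proof of (2).** For $\mu\in\mathbb C$, let $Z^\mu$ be the sum over $m\in T$ of the generalized $(\mu+m)$-eigenspaces of $L(0)$ on $e_mZ$. By (2.5), $Z=\bigoplus_\mu Z^\mu$ is a decomposition into submodules. Only $Z^\circ=Z^{h_{g_3}}$ can map nontrivially to a normalized module. By adjunction,
$$\mathcal I\tbinom{W_3}{W_1\,W_2}\cong\operatorname{Hom}_{A^T_{g_3}}(Z^\circ,\Omega W_3)\cong\operatorname{Hom}_V\big(M_T(Z^\circ),W_3\big),$$
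naturally in $W_3$. So we may take $W_1\boxtimes W_2=M_T(Z^\circ)$. ∎

**Remark 6.2.** Tensor products also exist under the convention of [DH] on logarithms. By (6.1), $W_1\boxtimes W_2$ has finite length. Consider the submodules modulo which the universal operator has bounded degree in $\log x$ for each $w_1,w_2$. They are closed under finite intersection, so there is a least one. The quotient by it represents the intertwining operators in that convention.

## 7. An example

Let $V$ be the Heisenberg vertex operator algebra of rank $r$. Let $g_1,g_2\in O(r,\mathbb R)$ have no common nonzero fixed vector. Let $F_i$ be an irreducible $g_i$-twisted Fock module [B, §6]. It is induced from a character of the weight-one modes of degree $\le0$ that vanishes in negative degree.

**Proposition 7.1.** *Put $\kappa=\frac12\sum_{i=1}^3\operatorname{rank}(g_i-1)-r$. Then*
$$\mathcal I\tbinom{F_3}{F_1\,F_2}\cong\operatorname{Sym}(\mathbb C^\kappa)^*.$$
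*So the fusion rule is $1$ if $\kappa=0$, and infinite otherwise.*

*Proof.* Put $\mathbb W=F_1\otimes F_2\otimes F_3'$. We first show that every $\phi\in\mathbb W^*$ invariant under $E[1]$ is a block.

The module $E^\phi$ contains $E[0]$ and $E[1]$. By Lemma 3.2 and (2.3), it is closed under all products $f_{(k)}h$. For $d\ge1$, the space $V_d$ is spanned by the vectors $a_{-k}v$ with $a\in V_1$, $v\in V_{d-k}$ and $k\ge1$. By Nakayama's lemma, $E[d]$ is then spanned by the $f_{-k}h$ with $f\in E[1]$ and $h\in E[d-k]$. These differ from $f_{(-k)}h$ by terms of lower weight. Induction on $d$ gives $E^\phi=E$.

Now $\mathbb W$ is a Fock module for the Heisenberg extension of $\bigoplus_i\mathcal L_i[1]$. It is induced from a character of the subspace $\mathcal B$ of series whose terms are bounded at the respective points $p_i$. By the residue theorem, $E[1]$ acts on $\mathbb W$ as an abelian Lie algebra.

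Let $\mathcal E$ be the extension to $\mathbb P^1$ of the weight-one flat bundle by its locally bounded sections. The kernel and cokernel of $E[1]\to\big(\bigoplus_i\mathcal L_i[1]\big)/\mathcal B$ are $H^0(\mathcal E)$ and $H^1(\mathcal E)$.

If $f\in H^0(\mathcal E)$, then $\|f\|^2$ is a single-valued bounded subharmonic function on $X$, so it is constant. Then $f$ is a constant vector fixed by $g_1$ and $g_2$, so $f=0$. By the Poincaré–Birkhoff–Witt theorem, it follows that
$$\mathbb W/E[1]\mathbb W\cong\operatorname{Sym}H^1(\mathcal E).$$

The degree of $\mathcal E$ is minus the sum of its local exponents, which lie in $[0,1)$. Since $g_i$ is real, its nonzero exponents are symmetric under $\alpha\mapsto1-\alpha$. So they sum to $\frac12\operatorname{rank}(g_i-1)$. Riemann–Roch gives $\dim H^1(\mathcal E)=\kappa$, and Theorem B completes the proof. ∎

For example, let $g_1,g_2$ be reflections of the plane whose axes meet at an irrational multiple of $\pi$. They generate an infinite nonabelian group, and the fusion rule is exactly $1$. If instead $g_1=g_2$ is a rotation of order three, then $\kappa=1$ and the fusion rule is infinite. So the $C_2$-cofiniteness hypothesis in Theorem C cannot be dropped.
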